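\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\bb}{\mathsf b}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[The optimal threshold for Legendrian mean curvature flow]{The optimal density threshold for local regularity of Legendrian mean curvature flow}
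\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang, Qiu and Zhang showed that a Legendrian mean curvature flow with bounded angle is regular where its height-localised Gaussian density stays below $1+\varepsilon$, for an inexplicit $\varepsilon>0$. We identify the optimal threshold. It is the smaller of $2$ and the least density at infinity of a non-flat exact minimal Lagrangian in $\C^n$. It equals $2$ for $n\le2$ and exceeds $3/2$ for every $n$, so $\varepsilon=1/2$ works in all dimensions. Below the threshold, the curvature estimate needs neither an angle bound nor properness. The same threshold gives regularity at the first singular time of a closed flow. Along the way we prove that every special Lagrangian cone other than a plane of multiplicity one has density greater than $3/2$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

By White's theorem \cite{Wh}, a smooth mean curvature flow whose Gaussian density ratios are at most $1+\varepsilon$ satisfies curvature estimates. Chang, Qiu and Zhang introduced a density for Legendrian flows which separates sheets by their height along the Reeb field \cite{CQZa}, and proved the corresponding theorem for it \cite[Theorem~2.15]{CQZb}. Their $\varepsilon$ comes from a compactness argument. It is not explicit, and it may depend on the dimension, on the weight in the density and on a bound for the Legendrian angle. The same is true of the gap for ancient solutions in their later paper \cite[Corollary~4.4]{CQZc}. Here we determine how large $\varepsilon$ can be.

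There are two evident obstructions. Two planes through a point have density $2$. A non-flat minimal Legendrian in the Heisenberg group can be scaled down until its curvature is as large as we please, without changing its density bound. Accordingly, let $\cL_n$ be the class of connected, non-flat, properly immersed minimal Lagrangians $L$ in $\C^n$ on which the Liouville form is exact. Put
\begin{equation}\label{eq:Lambda}
\Theta_\infty(L)=\lim_{R\to\infty}\frac{\Vol(L\cap B_R)}{\omega_nR^n},\qquad
\Lambda_n=\min\Big\{2,\ \inf_{L\in\cL_n}\Theta_\infty(L)\Big\},
\end{equation}
where $\omega_n$ is the volume of the unit $n$-ball and volume is counted with multiplicity. We show that there are no other obstructions.

\subsection{Local regularity}
Theorem~\ref{thm:A} states that the local regularity theorem of \cite{CQZb} holds with $1+\varepsilon$ replaced by any $\Lambda<\Lambda_n$. By Theorem~\ref{thm:C} it fails for $\Lambda=\Lambda_n$, and
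\[
\Lambda_1=\Lambda_2=2,\qquad \tfrac32<\Lambda_n\le2\quad\text{for all }n.
\]
Thus the optimal threshold depends only on the dimension, and $\varepsilon=\frac12$ is always allowed. Theorem~\ref{thm:B} gives the curvature estimate in the same range, with no bound on the angle and for flows which need not be proper.

We do not decide whether $\Lambda_n=2$ for $n\ge3$. By \eqref{eq:Lambda} this is a Bernstein problem for exact special Lagrangians. The Harvey--Lawson cone in $\C^3$ has density $\pi/\sqrt3<2$, but it is not the cone at infinity of a member of $\cL_3$; see \cite{LLS} and \cite[Theorem~C]{CQZc}.

\subsection{The first singular time}
For a closed flow on $[0,T)$, Theorem~\ref{thm:D} shows that the limiting density at a point $(p,T)$ never lies in $(1,\Lambda_n)$. If it is less than $\Lambda_n$, then near $(p,T)$ the flow is empty or is one smooth embedded sheet. Hence every curvature singularity, of whatever type, has density greater than $3/2$, and at least $2$ when $n\le2$.

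\subsection{Outline of the proof}
As in \cite{Wh,CQZb}, failure of the estimate produces a non-flat ancient flow in the Heisenberg group. Its density is now only known to be at most $\Lambda<2$, so the equality case of the monotonicity formula is not available. Theorem~\ref{thm:ancient} shows that such a flow has constant angle and projects to a member of $\cL_n$. The principle that a single angle in the blow-down makes an ancient flow static is due to Lambert, Lotay and Schulze \cite[Proposition~4.5]{LLS}, building on Neves \cite{Ne}; see \cite[Proposition~4.1]{CQZc} for Legendrian flows. Those results assume bounds on the angle and on the projected area ratios, and we have to derive both. The main step is Lemma~\ref{lem:coercive}: below density two, Brendle's logarithmic Sobolev inequality \cite{Br} implies that the dissipation in the monotonicity formula controls $|H|^2$.

The bound $\Lambda_n>3/2$ is proved in Section~\ref{sec:size} from the heat trace comparison of Cheng, Li and Yau \cite{CLY}. Haskins \cite{Ha} used this comparison for minimal Legendrian tori. Wang and Xie \cite{WX} combined it with the commutator identities of \cite{HS,EHI}. Among other results, they showed that a linearly full minimal $m$-fold in $S^N$ has more volume than the balanced Clifford product if $m\ge4$ and $N\ge3m-1$. We follow the same strategy, but a Legendrian link has only $N=2m+1$. We make up for this by using the identities in complex form, one eigenfunction at a time. For cones in $\C^3$ whose link triply covers its Hopf projection, the sharp bound $\pi/\sqrt3$ is proved in \cite{WXZ}.

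\section{Preliminaries}

We use the conventions of \cite[\S2]{CQZb}. The ambient space $(M^{2n+1},\eta,\xi,\Phi,g)$ is a compact Sasakian manifold or the Heisenberg group. The Reeb flow $e^{s\xi}$ acts by automorphisms.

\subsection{Charts and flows}
The Heisenberg group is $\Hn=\C^n\times\R$ with coordinates $(w,z)$. With $x=w/2$, its transverse metric is $|dx|^2$ and
\[
\eta=\tfrac12dz-\langle Jx,dx\rangle,\qquad \xi=2\partial_z ,
\]
where $J$ is the complex structure induced by $\Phi$. Its automorphisms are generated by left translations and unitary rotations.

A \emph{flow} is a smooth family $F\colon\cN\to M$ of Legendrian immersions, defined on a relatively open set $\cN\subset\Sigma^n\times(-\infty,T_*]$, together with a smooth real function $\theta$ such that
\begin{equation}\label{eq:F}
H=\Phi\nabla\theta,\qquad\partial_tF=H-2\theta\xi,\qquad(\partial_t-\Delta)\theta=(K+2)\theta .
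\end{equation}
Here $K$ is a constant, equal to $-2$ in $\Hn$, and $T_*\le\infty$ is the \emph{upper end}. We write $B$ for the second fundamental form and $\mu_t$ for the area measure on the slice $\cN_t$. The projection of $F$ to a local leaf space of $\xi$ is a Lagrangian mean curvature flow with the same induced metric and second fundamental form \cite[\S3.1]{CQZb}.

Each $q\in M$ is the centre of a contact normal chart $\Upsilon_q=(w_q,z_q)$ onto $\{|w|<r_0,\ |z|<z_0\}$, in which $\xi=2\partial_z$. \emph{Rescaling by $\lambda$} multiplies $\eta$ and the transverse metric by $\lambda^2$ and replaces $(w,z,t)$ by $(\lambda w,\lambda^2z,\lambda^2t)$. It preserves \eqref{eq:F}, with $K+2$ replaced by $\lambda^{-2}(K+2)$.

We call $r_*>0$ a \emph{geometric radius} if $64r_*\le r_0$, $512r_*^2\le z_0$, $|K+2|r_*^2\le1$, and the following holds for all $q$ and all $\lambda\ge R\ge1$: in the chart at $q$, the structure rescaled by $\lambda/r_*$ is within $(1+R)^3\lambda^{-2}$ of that of $\Hn$ in $C^8(\{|w|<R,\ |z|<R^2\})$.

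\begin{fact}[{\cite[Definition~2.8, Corollary~2.9]{CQZb}}]\label{fact:r1}
Let $M$ be compact, $C_\theta\ge0$ and $\bb^2=8C_\theta+4$. The number $r_1=r_1(M,K,C_\theta)$ defined there is a geometric radius, and $\bb^2r_1^2\le z_0/128$.
\end{fact}

The choice $C_\theta=0$ gives a geometric radius depending only on $M$ and $K$. In $\Hn$ the charts are left translations, $r_0=z_0=\infty$, and every radius is geometric.

\subsection{The height-localised density}
Fix $0<a<\frac1{32}$ and put $\chi(v)=e^{-av^2}$ and $a_K(\sigma)=4\int_0^\sigma e^{(K+2)s}ds$. The density of \cite{CQZa,CQZb} at $X=(q,t)$ is
\[
\Theta^\chi_X(\sigma)=\int_{\cN_{t-\sigma}}\psi_q\,(4\pi\sigma)^{-n/2}e^{-|w_q|^2/16\sigma}\,
\chi\Big(\frac{z_q-a_K(\sigma)\theta}{\sigma}\Big)\,d\mu_{t-\sigma}.
\]
The cut-off $0\le\psi_q\le1$ is supported in the chart and equals $1$ on $\{|w|<r_0/2,\ |z|<z_0/2\}$. For $X=(y,t)\in\cN$ the centre is understood to be $(F(X),t)$.

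A sheet with a large angle leaves the chart quickly. For unbounded angles we therefore move each point along its Reeb orbit before cutting off. Put $F^\sigma=e^{-\frac12a_K(\sigma)\theta\xi}F$ and
\[
\Theta^\flat_X(\sigma)=\int(4\pi\sigma)^{-n/2}e^{-|w_q(F^\sigma)|^2/16\sigma}\,
\chi\big(z_q(F^\sigma)/\sigma\big)\,d\mu_{t-\sigma},
\]
where we integrate over the points with $F^\sigma\in\Upsilon_q^{-1}\{|w|<r_0/2,\ |z|<z_0/4\}$. Both densities are invariant under rescaling, and in $\Hn$ they coincide. If $|\theta|\le C_\theta$ and $\sigma\le r_1^2$, then $|a_K(\sigma)\theta|\le8C_\theta\sigma<z_0/4$, so
\begin{equation}\label{eq:flat}
\Theta^\flat_X(\sigma)\le\Theta^\chi_X(\sigma).
\end{equation}

\subsection{Local flows and the regularity scale}
A \emph{local flow} in an open set $\cU\subset M\times\R$ is a flow with $|\theta|\le C_\theta$ for which $(F,t)\colon\cN\to\cU$ is proper. Its image is denoted by $\cM$. For $X=(q,t)$ and $Y=(q',t')$ put
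\[
\|Y-X\|_X=\max\{|w_q(q')|,\ \bb^{-1}|z_q(q')|^{1/2},\ |t'-t|^{1/2}\},
\]
with value $\infty$ outside the chart, and let $\cC_r(X)=\{Y:\|Y-X\|_X<r\}$. Let $d_1(X,\cU)$ be the largest $r\le r_1$ with $\cC_r(X)\subset\cU$. By \cite[Lemma~2.6]{CQZb},
\begin{equation}\label{eq:quasi}
\|Z-X\|_X\le3\big(\|Y-X\|_X+\|Z-Y\|_Y\big)\quad\text{if the right side is at most }r_1 .
\end{equation}

\begin{definition}[{\cite[Definition~2.11]{CQZb}}]
Let $X\in\cM$ and $r\le r_1$. Centre the chart and the time at $X$ and rescale by $1/r$. The radius $r$ is \emph{admissible} if, after a unitary rotation and with $w=(w',w'')\in\R^n\times\R^n$, the following hold for the box $\{|w'|<1,\ |w''|<2,\ |z|<\bb^2,\ |t|<1\}$.
\begin{enumerate}
\item The map $(F,t)$ is injective on the preimage of the box.
\item The part of $\cM$ in the box lies on a Legendrian graph $w''=u(w',t)$, $z=\zeta(w',t)$, defined for $|w'|<1$, $|t|<1$ up to the upper end. Here $\zeta$ is $C^1$, the functions $u$, $Du$, $\zeta$ vanish at the origin, and $\|u\|_{2,\alpha}\le1$.
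\end{enumerate}
The quantity $\|u\|_{2,\alpha}$ is the sum of the parabolic $C^{0,\alpha}$ norms of $Du$, $D^2u$ and $\partial_tu$. The \emph{regularity scale} $\cK(\cM,X)$ is the reciprocal of the supremum of the admissible radii, and is $\infty$ if there are none.
\end{definition}

For general flows we use intrinsic neighbourhoods. Given $X,Y\in\cN$, consider paths $\gamma$ in $\cN$ from $X$ to $Y$ along which time does not increase. Let $\ell(X,Y)$ be the infimum of the integrals of the length of the horizontal part of $(F\circ\gamma)'$. Put
\[
\delta(X,Y)=\ell(X,Y)+|t(X)-t(Y)|^{1/2},\qquad P(X,r)=\{Y:\delta(X,Y)<r\}.
\]
The function $\delta$ satisfies the triangle inequality.

\subsection{The main theorems}

\begin{theorem}[local regularity]\label{thm:A}
Let $0<\alpha<1$ and $1\le\Lambda<\Lambda_n$. There is $C=C(n,a,\alpha,C_\theta,\Lambda)$ such that the following holds. Let $M$ be compact, and let $F$ be a local flow in $\cU$ with
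\[
\Theta^\chi_X(\sigma)\le\Lambda\qquad\text{for all }X\in\cM\text{ and }0<\sigma<d_1(X,\cU)^2 .
\]
Then $d_1(X,\cU)\,\cK(\cM,X)\le C$ for all $X\in\cM$.
\end{theorem}

\begin{theorem}[curvature estimate without an angle bound]\label{thm:B}
Let $1\le\Lambda<\Lambda_n$. There is $C=C(n,a,\Lambda)$ such that the following holds. Let $F\colon\cN\to M$ be any flow, let $r_*$ be a geometric radius, and let $X_0\in\cN$ and $0<r\le r_*$. Suppose that $P(X_0,r)$ has compact closure in $\cN$ and that
\[
\Theta^\flat_X(\sigma)\le\Lambda\qquad\text{for all }X\in P(X_0,r)\text{ and }0<\sigma<r^2 .
\]
Then $|B|(X_0)\le C/r$.
\end{theorem}

\begin{theorem}[the threshold]\label{thm:C}
\leavevmode
\begin{enumerate}
\item Theorems~\ref{thm:A} and~\ref{thm:B} are false for $\Lambda=\Lambda_n$.
\item $\Lambda_1=\Lambda_2=2$, and $\Lambda_n>\frac32$ for every $n$.
\end{enumerate}
\end{theorem}

\section{Model flows: monotonicity and rigidity below density two}\label{sec:model}

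A \emph{model flow} will be a flow $F\colon\Sigma\times(-\infty,0]\to\Hn$ with $\Sigma$ connected, complete slices and $\sup|B|<\infty$. We assume no angle bound, area bound or properness. The flow has \emph{density at most $\Lambda$} if $\Theta^\chi_X(\sigma)\le\Lambda$ for all its points $X$ and all $\sigma>0$.

\begin{theorem}\label{thm:ancient}
A model flow of density at most $\Lambda<2$ has constant angle. Its projection to $\C^n$ is independent of time. It is either a plane or a member $L$ of $\cL_n$ with $\Theta_\infty(L)\le\Lambda$.
\end{theorem}

Fix such a flow for the rest of the section. Interior estimates bound all derivatives of $B$. Smoothing a distance function therefore gives compactly supported cut-offs $\varphi_R\uparrow1$ on $\Sigma$ with $|\nabla\varphi_R|+|\Delta\varphi_R|=O(1/R)$ on each compact time interval.

\subsection{Monotonicity with a function of the angle}
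Given a point $X$ of the flow, translate so that $F(X)=0$. Put
\begin{gather*}
\tau=t(X)-t,\qquad\rho=(4\pi\tau)^{-n/2}e^{-|x|^2/4\tau},\qquad v=\frac z\tau-4\theta,\qquad S=H+\frac{x^\perp}{2\tau},\\
d\nu_\tau=\chi(v)\rho\,d\mu_t,\qquad D=\frac{2av^2}\tau+(1-32a+64a^2v^2)|S|^2,\qquad\cD(\tau)=\int D\,d\nu_\tau .
\end{gather*}
Tangential and normal parts refer to the projection to $\C^n$. The mass of $\nu_\tau$ is $\Theta^\chi_X(\tau)\le\Lambda$. The Legendrian condition and \eqref{eq:F} give
\[
\nabla z=2Jx^\perp,\qquad\Delta z=2\langle Jx,H\rangle,\qquad\partial_tz=2\langle Jx,H\rangle-4\theta,\qquad\nabla\theta=-JH,
\]
and hence
\begin{equation}\label{eq:ids}
\nabla v=4JS,\qquad(\partial_t-\Delta)v=v/\tau,\qquad\dv(\rho\nabla z)=2\langle Jx,S\rangle\rho .
\end{equation}
For $h$ with compact spatial support, Huisken's formula \cite{Hu} reads
\begin{equation}\label{eq:huisken}
\frac d{d\tau}\int h\rho\,d\mu=\int\big(|S|^2h-(\partial_t-\Delta)h\big)\rho\,d\mu .
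\end{equation}
For $g=1$, the computation in the next lemma is that of \cite[Proposition~3.2]{CQZa}.

\begin{lemma}\label{lem:mono}
We have $\int_0^\infty\cD\,d\tau\le\Lambda-1$. If $g\in C^2(\R)$ is non-negative and $g,g',g''$ are bounded, then for every $\tau_1>0$
\begin{equation}\label{eq:mono}
\int g(\theta)\,d\nu_{\tau_1}\ge g(\theta(X))+\int_0^{\tau_1}\!\!\int\big(gD+16av\,g'\langle S,H\rangle+g''|H|^2\big)\,d\nu_\tau\,d\tau .
\end{equation}
\end{lemma}
\begin{proof}
Use \eqref{eq:huisken} with $h=\varphi_R^2\,g(\theta)\chi(v)$. By \eqref{eq:ids}, the terms in which $\varphi_R$ is not differentiated give $\varphi_R^2$ times the integrand in \eqref{eq:mono}. Since $H$ is bounded, the other terms are $O(1/R)\int(1+\varphi_R^2D)\,d\nu_\tau$. For $g=1$ and large $R$ we can absorb the part containing $D$, which shows that $\cD$ is locally integrable. For general $g$ we may then let $R\to\infty$. Thus the increment of $\int g\,d\nu_\tau$ over a compact interval in $(0,\infty)$ is the corresponding double integral.

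At time $t(X)$ the function $z$ vanishes to third order at $X$, and $\partial_tz(X)=-4\theta(X)$. So $v=O(\sqrt\tau)$ within intrinsic distance $O(\sqrt\tau)$ of $X$, and $\liminf_{\tau\to0}\int g\,d\nu_\tau\ge g(\theta(X))$. The case $g=1$ gives the first assertion, and \eqref{eq:mono} follows.
\end{proof}

\subsection{The dissipation controls the mean curvature}

\begin{fact}[Brendle \cite{Br}]\label{fact:lsi}
Let $x\colon\Sigma^n\to\R^N$ be an immersion, and let $\rho$ and $S$ be as above with $\tau=1$. If $h$ is Lipschitz with compact support and $I=\int h^2\rho\,d\mu$, then
\[
\int h^2\log h^2\,\rho\,d\mu-I\log I\le\int\big(4|\nabla h|^2+h^2|S|^2\big)\rho\,d\mu .
\]
\end{fact}

Brendle states this for smooth positive $h^2$ on a closed submanifold, in any codimension. To obtain the form above, we may take $h$ smooth. Double a compact domain whose interior contains its support. Embed the double by $(\kappa x,\epsilon\iota)$, where $\iota$ is any embedding and $\kappa$ is a cut-off in the domain equal to $1$ near the support. Apply his inequality to $h^2+\epsilon'$, and let first $\epsilon'$ and then $\epsilon$ tend to $0$.

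\begin{lemma}\label{lem:coercive}
There is $C=C(n,a,\Lambda)$ such that for all $\tau>0$
\[
\int\Big(\frac{|x|^2}\tau+v^2\Big)d\nu_\tau\le C\big(1+\tau\cD(\tau)\big),\qquad\int|H|^2\,d\nu_\tau\le C\,\cD(\tau).
\]
\end{lemma}
\begin{proof}
We may assume that $\tau=1$ and $\cD=\cD(1)<\infty$. Note that $\cD$ controls the $\nu$-integrals of $v^2$, $|S|^2$ and $v^2|S|^2$. Let $G$ be a Lipschitz function on $\Sigma$ with $|G|\le1$, and put $h=\varphi_RG\sqrt{\chi(v)}$. By \eqref{eq:ids},
\begin{equation}\label{eq:energy}
\limsup_{R\to\infty}\int\big(|\nabla h|^2+h^2|S|^2\big)\rho\,d\mu\le C\int|\nabla G|^2d\nu+C\cD .
\end{equation}

\emph{Step 1: moments.} We have $\dv(\rho x^\top)=(n+\langle x,S\rangle-\frac12|x|^2)\rho$. Multiply by $h^2$, integrate by parts and use Young's inequality. As in \cite{Ec}, this gives
\[
\int h^2|x|^2\rho\,d\mu\le\int\big(4nh^2+8h^2|S|^2+32|\nabla h|^2\big)\rho\,d\mu .
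\]
With \eqref{eq:energy} we obtain
\begin{equation}\label{eq:moment}
\int G^2|x|^2d\nu\le C\int\big(G^2+|\nabla G|^2\big)d\nu+C\cD .
\end{equation}
The case $G=1$ proves the first inequality of the lemma.

\emph{Step 2: a Poincar\'e inequality.} Suppose that $\nu\{G\ne0\}\le\Lambda/2$. Put $f=\varphi_R^2G^2$, so that $I=\int f\,d\nu$. By Jensen's inequality on $\{G\ne0\}$,
\[
\int h^2\log h^2\,\rho\,d\mu=\int f\log f\,d\nu-a\int v^2f\,d\nu\ge I\log I+I\log\frac2\Lambda-\cD .
\]
Since $\Lambda<2$, Fact~\ref{fact:lsi} and \eqref{eq:energy} give
\begin{equation}\label{eq:poincare}
\int G^2d\nu\le C\int|\nabla G|^2d\nu+C\cD .
\end{equation}

\emph{Step 3: the angle near its median.} Choose $c$ so that $\{\theta>c\}$ and $\{\theta<c\}$ both have $\nu$-measure at most $\Lambda/2$. From now on let
\[
G=\max\{-1,\min\{1,\theta-c\}\},\qquad A=\int|\nabla G|^2d\nu=\int_{\{|\theta-c|<1\}}|H|^2d\nu<\infty .
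\]
Apply \eqref{eq:poincare} to the positive and negative parts of $G$, and then use \eqref{eq:moment}. This gives
\begin{equation}\label{eq:G}
\int G^2|x|^2d\nu\le C(A+\cD).
\end{equation}
Multiply the last identity of \eqref{eq:ids} by $\varphi_RG\chi(v)$ and integrate by parts. The cut-off error tends to $0$ because $|\nabla z|\le2|x|$ is $\nu$-integrable. Since $\nabla z=4\nabla\theta+\nabla v$, we get
\[
4A+\int\langle\nabla G,\nabla v\rangle\,d\nu=\int G\big(2av\langle\nabla v,\nabla z\rangle-2\langle Jx,S\rangle\big)\,d\nu .
\]
The integrand on the right is at most $|G||x|(16a|v|+2)|S|$. By the Cauchy--Schwarz inequality and \eqref{eq:G}, $4A\le C\cD^{1/2}(A+\cD)^{1/2}$. Hence $A\le C\cD$.

On $\{|\theta-c|\ge1\}$ we have $G^2=1$, so $|H|^2\le2|S|^2+\frac12G^2|x|^2$ there. By \eqref{eq:G}, this set also contributes at most $C\cD$.
\end{proof}

\subsection{Rigidity}
We now write $\nu^X_\tau$ to show the centre.

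\begin{lemma}\label{lem:two}
Let $X_1,X_2$ be points of the flow and let $I_1,I_2$ be disjoint bounded intervals. If $\nu^{X_j}_\tau\{\theta\in I_j\}\ge m_j$ for all $\tau>0$ and $j=1,2$, then $m_1+m_2\le\Lambda$.
\end{lemma}
\begin{proof}
Let $x_j,z_j,\tau_j,v_j,\cD_j,\nu_j$ be the quantities with centre $X_j$ on a common slice $t$. Since $\cD_2$ is integrable, there is a sequence $t\to-\infty$ with $\tau_2\cD_2\le1$. By Lemma~\ref{lem:coercive}, along this sequence the set
\[
E=\{\theta\in I_2,\ |x_2|\le R\sqrt{\tau_2},\ |v_2|\le R\}
\]
satisfies $\nu_2(E)\ge m_2-CR^{-2}$. The differences $x_1-x_2$ and $\tau_1-\tau_2$ are constant, and $z_1-z_2$ is an affine function of $x_2$. Hence on $E$
\[
\tau_1v_1-\tau_2v_2=z_1-z_2-4(\tau_1-\tau_2)\theta=O(|t|^{1/2}).
\]
It follows that $d\nu_1/d\nu_2\to1$ uniformly on $E$. So $\Lambda\ge m_1+m_2-CR^{-2}$, and we let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ancient}]
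\emph{Step 1: the angle is bounded.} Fix $g_0\in C^2_c(-1,1)$ with $0\le g_0\le1=g_0(0)$. For $N\ge1$ apply \eqref{eq:mono} to $g(\theta)=g_0((\theta-\theta(X))/N)$. By Lemma~\ref{lem:coercive} and the Cauchy--Schwarz inequality, the inner integral is at least $-C\cD(\tau)/N$. Since $\int\cD\,d\tau\le1$,
\[
\nu^X_\tau\{|\theta-\theta(X)|<N\}\ge1-C/N\qquad\text{for all }X\text{ and }\tau .
\]
Choose $N$ with $2-2C/N>\Lambda$. By Lemma~\ref{lem:two}, no two values of $\theta$ differ by more than $2N$.

\emph{Step 2: the angle is constant.} Suppose that $\theta_-=\inf\theta<\theta_+=\sup\theta$, and let $c$ be their average. As $\theta$ is bounded, \eqref{eq:mono} applies to $g=e^{b(\theta-\theta_+)}$ with $b>0$. The integrand is then
\[
g\cdot\big(2av^2/\tau+(1-32a)|S|^2+|8avS+bH|^2\big)\ge0 .
\]
Hence $\nu^X_\tau\{\theta>c\}\ge e^{b(\theta(X)-\theta_+)}-\Lambda e^{b(c-\theta_+)}$ for all $\tau$. Take $b$ large, and then $X$ with $\theta(X)$ close to $\theta_+$, so that the right side exceeds $\Lambda/2$. The same argument applies to $\{\theta<c\}$ with another centre. This contradicts Lemma~\ref{lem:two}.

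\emph{Step 3: the density of the projection.} Now $H=0$. After a time-dependent vertical translation, which does not change the densities, we may assume that $\theta=0$ and that $F$ is independent of time. Fix a centre on the flow. The density bound at $\tau=R^2$ gives $\mu\{|x|\le R,\ |z|\le R^2\}\le CR^n$.

Choose $a<a'<\frac1{32}$ and $b>0$, and put $\tilde v=z/(\tau+b)$ and $h=e^{-a'\tilde v^2}$. Then $|\nabla\tilde v|\le4|S|$ and $(\partial_t-\Delta)\tilde v=\tilde v/(\tau+b)$, so
\[
|S|^2h-(\partial_t-\Delta)h\ge(1-32a')|S|^2h\ge0 .
\]
By the growth bound, $(h+|\nabla h|)\rho$ is integrable, locally uniformly in $\tau$. Thus \eqref{eq:huisken}, applied to $\varphi_Rh$, shows that $\int h\rho\,d\mu$ is non-decreasing in $\tau$. For large $\tau$ we have $h\le\chi(z/\tau)$. Therefore $\int h\rho\,d\mu\le\Lambda$ for all $\tau$, and letting $b\to\infty$ gives $\int\rho\,d\mu\le\Lambda$.

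In particular the projection $L$ has finite area in each ball. It is complete with bounded curvature, so it is properly immersed. It is exact because $dz=2\langle Jx,dx\rangle$. Finally $\Theta_\infty(L)=\lim_{\tau\to\infty}\int\rho\,d\mu\le\Lambda$.
\end{proof}

\section{Proof of the local regularity theorem}

\subsection{Point picking and the curvature estimate}

\begin{proposition}\label{prop:blowup}
Consider a sequence of flows, in possibly different ambient spaces, which satisfy the compactness and density hypotheses of Theorem~\ref{thm:B} with density bounds converging to some finite $\Lambda$. If $r|B|(X_0)\to\infty$ along the sequence, then there is a non-flat model flow of density at most $\Lambda$.
\end{proposition}
\begin{proof}
We omit the index of the sequence.

\emph{Step 1: point picking.} Put $A=r|B|(X_0)/4$. Given $X_k$, choose $X_{k+1}\in P(X_k,A/|B|(X_k))$ with $|B|(X_{k+1})>2|B|(X_k)$, if such a point exists. All these points lie in $P(X_0,r/2)$, where $|B|$ is bounded, so the process stops at some $X$. Rescale by $\lambda=|B|(X)$ and shift time so that $X=(y,0)$. Then $|B|(X)=1$. The set $P(X,A)$ has compact closure, and on it $|B|\le2$ and the density bound holds for $\sigma<A^2$. Moreover $A\to\infty$ and $\lambda r_*\to\infty$. So the rescaled structures converge to that of $\Hn$ in every chart, and the constant $\kappa$ in the rescaled angle equation tends to $0$.

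\emph{Step 2: normalising the angle.} Put
\[
s(t)=2\theta(X)\int_0^te^{\kappa t'}dt',\qquad\tilde\theta=\theta-\theta(X)e^{\kappa t},\qquad\tilde F=e^{s(t)\xi}F .
\]
Then $(\tilde F,\tilde\theta)$ solves \eqref{eq:F}, has the same induced metric and the same $|B|$, and $\tilde\theta(X)=0$. By the definition of $a_K$, we have $\tilde F^\sigma=e^{s(t)\xi}F^\sigma$ on the slice $t-\sigma$. Hence $\Theta^\flat_Y$ is unchanged, provided we compute it in the chart $\Upsilon_{F(Y)}\circ e^{-s(t(Y))\xi}$. This chart is centred at $\tilde F(Y)$, and the structure has the same coefficients in it as in $\Upsilon_{F(Y)}$. We use these charts and drop the tildes.

\emph{Step 3: compactness.} Fix $R$, and let $Q_R$ be the product of $[-R^2,0]$ with the intrinsic $R$-ball about $y$ at time $0$. In $P(X,A)$ the time lines have horizontal speed at most $2\sqrt n$. By continuation, $Q_R$ is eventually a relatively compact subset of $\cN$ contained in $P(X,A)$.

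We do not yet control the vertical motion. Consider instead the map
\[
(y',t)\longmapsto e^{\varsigma\xi}F(y',t),\qquad\varsigma=2\int_0^t\theta(y',t')\,dt' .
\]
It agrees with $F$ at $t=0$, and its velocity is horizontal of length $|H|$. So it maps $Q_R$ into a fixed box of the chart at $F(X)$. Its $w$-component is a mean curvature flow for the transverse metric, with the same induced metric and second fundamental form as $F$. The transverse metrics converge in $C^8$, so the interior estimates for mean curvature flow bound $\nabla^jB$ on $Q_{R-1}$ for $j\le4$.

Now $\theta(X)=0$, $|\nabla\theta|=|H|$ and $|\partial_t\theta-\kappa\theta|\le\sqrt n|\nabla H|$. Hence $\theta$ is bounded on $Q_{R-1}$, and $F$ itself stays in a fixed box with bounded derivatives. We apply the standard compactness theorem for pointed immersions and let $R\to\infty$. After time-independent reparametrisations, a subsequence converges on compact sets to a solution of \eqref{eq:F} in $\Hn$. The limit is smooth by parabolic regularity. It is connected, ancient and complete, with $|B|\le2$ everywhere and $|B|=1$ at the base point.

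\emph{Step 4: the density.} Let $Y$ be a point of the limit. Consider the transitions from the chart at $F(X)$ to the charts at the points corresponding to $Y$. They are isomorphisms between structures which converge to that of $\Hn$, and in particular isometries. A subsequence therefore converges to an automorphism of $\Hn$ sending $F(Y)$ to $0$, that is, to a left translation followed by a unitary rotation. So for fixed $\sigma$ the integrands of $\Theta^\flat$ converge, uniformly on compact subsets of the parameter space, to the integrand of $\Theta^\chi_Y(\sigma)$. Since they are non-negative, $\Theta^\chi_Y(\sigma)\le\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
If there were no such constant, Proposition~\ref{prop:blowup} would give a non-flat model flow of density at most $\Lambda<\Lambda_n\le2$. Theorem~\ref{thm:ancient} would then give $L\in\cL_n$ with $\Theta_\infty(L)<\Lambda_n$, contrary to \eqref{eq:Lambda}.
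\end{proof}

\subsection{One sheet}
Consider a sequence of local flows with $|\theta|\le C_\theta$, written in charts rescaled by factors $\lambda_i$ with $\lambda_ir_1\to\infty$. Suppose that they are local flows in cylinders $\cC_{R_i}(0)$ with $R_i\to\infty$, that their upper ends satisfy $T_i\ge-1$, and that $\sup|B|\to0$.

Call a sequence of parameter points $Y_i=(y_i,t_i)$ \emph{bounded} if its images in space-time are bounded. For large $R$, let $Q_R(Y_i)$ be the product of the intrinsic $R$-ball about $y_i$ at time $t_i$ with $\{|t|\le R^2,\ t\le T_i\}$. By properness and the bound on the velocity, $Q_R(Y_i)$ lies in the parameter domain for large $i$. On it $\nabla^jB\to0$ for $j\le4$, by the interior estimates, which hold up to the upper end. So a subsequence of the flows converges on these sets to a Legendrian plane with constant angle, moving vertically.

\begin{lemma}\label{lem:sheet}
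Suppose also that the densities centred at the space-time origin satisfy
\[
\limsup_{i\to\infty}\Theta^\chi_0(\sigma)\le\Lambda<2\qquad\text{for every }\sigma>1 .
\]
Let $Y_i$ be bounded. Then for every $R$ there is $R'$ such that the preimage of $\cC_R(0)$ lies in $Q_{R'}(Y_i)$ for all large $i$.
\end{lemma}
\begin{proof}
Otherwise, along a subsequence, there is a second bounded sequence $Y_i'=(y_i',t_i')$ such that the intrinsic distance from $y_i$ to $y_i'$ at time $t_i$ tends to infinity. For each fixed $R''$ the sets $Q_{R''}(Y_i)$ and $Q_{R''}(Y_i')$ are then eventually disjoint. We obtain two limit planes, which may coincide, and the sum of their densities at the origin is at most $\Lambda$ for every $\sigma>1$.

A limit plane with angle $\bar\theta$ has height $z=l(w)-4\bar\theta t$, with $l$ affine. At time $-\sigma$ it has $v=l(w)/\sigma$, so its density at the origin tends to $1$ as $\sigma\to\infty$. This gives $2\le\Lambda$, a contradiction.
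\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $X\in\cM$ and $d=d_1(X,\cU)$. By \eqref{eq:quasi}, $d_1(\cdot,\cU)\ge d/6$ on $\cC_{d/6}(X)$. Let $Y$ be a parameter point with image in $\cC_{d/36}(X)$. Along a path from $Y$ of horizontal length less than $r\le r_1/100$ and duration less than $r^2$, we have $|w|\le Cr$ and $|z|\le(C+4C_\theta)r^2$ in the chart at $F(Y)$. Hence, for a small $c=c(n,C_\theta)$, \eqref{eq:quasi} shows that $P(Y,cd)$ is mapped into $\cC_{d/6}(X)$. By properness it has compact closure. Theorem~\ref{thm:B} and \eqref{eq:flat} now give
\begin{equation}\label{eq:curv}
|B|\le C/d\qquad\text{on the preimage of }\cC_{d/36}(X).
\end{equation}

If the theorem fails, there are flows and points $X_i$ at which the radius $d_i/i$ is not admissible, where $d_i=d_1(X_i,\cU_i)$. Restrict to $\cC_{d_i/36}(X_i)$ and rescale about $X_i$ by $i/d_i$. By \eqref{eq:curv}, Lemma~\ref{lem:sheet} applies, with $Y_i$ a preimage of $X_i$. So the preimage of $\cC_3(0)$ eventually lies in $Q_{R'}(Y_i)$, for a fixed $R'$ which we take large.

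Rotate so that the tangent plane at $Y_i$ projects to $\{w''=0\}$. Along a subsequence, the flow on $Q_{R'}(Y_i)$ converges to a vertically moving plane over $\{w''=0\}$. Hence for large $i$ it is injective there. Its image is a smooth Legendrian graph whose base contains the unit base, and $\|u\|_{2,\alpha}\to0$. The functions $u$, $Du$ and $\zeta$ vanish at the origin by construction. Since $\cC_3(0)$ contains the box in the definition of admissibility, the radius $d_i/i$ is admissible for large $i$. This is a contradiction.
\end{proof}

\subsection{Optimality}

\begin{lemma}\label{lem:attained}
If $\Lambda_n<2$, then $\Theta_\infty(L)=\Lambda_n$ for some $L\in\cL_n$.
\end{lemma}
\begin{proof}
Every $L\in\cL_n$ lifts to a complete static flow in $\Hn$ with $\theta=0$. By the monotonicity formula, all Gaussian ratios of $L$ are at most $\Theta_\infty(L)$. Since $\chi\le1$, so are the densities of the lift. Apply Proposition~\ref{prop:blowup} to the lifts of a minimising sequence, at points where $B\ne0$ and with sufficiently large radii. Then apply Theorem~\ref{thm:ancient}.
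\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(1)]
Let $M$ be a compact quotient of $\Hn$, with charts given by left translations, and let $\cU=\cC_{r_1}(0)$.

If $\Lambda_n<2$, lift the minimiser of Lemma~\ref{lem:attained} so that it passes through the origin with $B\ne0$ there. Its images under $(w,z)\mapsto(\epsilon w,\epsilon^2z)$ are proper static flows with $\theta=0$ and density at most $\Lambda_n$. Their curvature at the origin tends to infinity as $\epsilon\to0$, so Theorem~\ref{thm:B} fails in $\Hn$. An admissible radius $r$ forces $|B|\le C(n)/r$ at the centre. Hence the restrictions of these flows to $\cU$ violate Theorem~\ref{thm:A}.

If $\Lambda_n=2$, two copies of a static Legendrian plane have density at most $2$ and no admissible radius. For Theorem~\ref{thm:B}, take the product of the grim reaper with $\R^{n-1}$. The form $2\langle Jx,dx\rangle-4\theta\,dt$ is closed on its space-time, and a primitive $z$ lifts it to a flow in $\Hn$. Its blow-down is a plane of multiplicity two, so by Huisken's formula its Gaussian ratios are at most $2$. We scale it down as before.
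\end{proof}

\section{The size of the threshold}\label{sec:size}

\subsection{A volume gap for minimal Legendrians}

\begin{fact}[Cheng--Li--Yau \cite{CLY}]\label{fact:cly}
Let $\Gamma^m$ be a closed minimal submanifold of a unit sphere. The traces $Z_\Gamma$ and $Z_{S^m}$ of the heat operators $e^{t\Delta}$ satisfy $Z_\Gamma(t)\Vol(S^m)\le Z_{S^m}(t)\Vol(\Gamma)$ for all $t>0$.
\end{fact}

With $n=m+1$ we have $Z_{S^m}=\sum_{k\ge0}T_k$, where
\begin{equation}\label{eq:Tk}
T_k=d_ke^{-tk(k+n-2)},\qquad d_k=\frac{(n+2k-2)(n+k-3)!}{k!\,(n-2)!}.
\end{equation}
In particular $d_1=n$, $d_2=\frac12(n-1)(n+2)$ and $d_3=\frac16n(n-1)(n+4)$.

\begin{proposition}\label{prop:volume}
Let $n=m+1\ge3$, and let $\Gamma^m\subset S^{2n-1}$ be a closed minimal Legendrian submanifold which spans $\C^n$ over $\R$. Then for all $t>0$
\begin{equation}\label{eq:trace}
Z_\Gamma(t)\ge1+2T_1+T_2+E+\frac n{n+1}T_3,\qquad E=\frac{n(n-1)}2e^{-t(2n+2)} .
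\end{equation}
Consequently $\Vol(\Gamma)>\frac32\Vol(S^m)$.
\end{proposition}
\begin{proof}
\emph{Step 1: sum rules.} Let $x_1,\dots,x_n$ be the complex coordinates restricted to $\Gamma$, so that $-\Delta x_k=mx_k$. Extend the metric complex bilinearly. The position vector and an orthonormal tangent frame form a unitary basis of $\C^n$. Hence, for complex tangent vectors $V$,
\begin{gather*}
\sum_k|x_k|^2=1,\qquad\sum_kx_k\nabla\bar x_k=0,\qquad\sum_k|\langle\nabla\bar x_k,V\rangle|^2=|V|^2,\\
\langle\nabla x_k,\nabla\bar x_l\rangle=\delta_{kl}-x_k\bar x_l .
\end{gather*}
The last identity gives the known fact (see \cite{Ha}) that $x_k\bar x_l-\delta_{kl}/n$ lies in the eigenspace of $-\Delta$ with eigenvalue $2n$.

Let $(f_i)$ be a complex orthonormal basis of eigenfunctions with eigenvalues $\lambda_i$, not listed in increasing order. By the spanning hypothesis, the eigenvalue $m$ has multiplicity at least $2n$. We arrange that $\lambda_1=\dots=\lambda_{2n}=m$ and that $f_1,\dots,f_n$ span the same space as $x_1,\dots,x_n$. Put
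\[
p_{ij}=\sum_k\Big|\int_\Gamma\bar x_kf_i\bar f_j\Big|^2 .
\]
We have $(-\Delta-\lambda_i-m)(\bar x_kf_i)=-2\langle\nabla\bar x_k,\nabla f_i\rangle$. The identities above and Parseval's formula therefore give
\begin{equation}\label{eq:sum}
\sum_jp_{ij}=1,\qquad\sum_jp_{ij}(\lambda_j-\lambda_i-m)=0,\qquad\sum_jp_{ij}(\lambda_j-\lambda_i-m)^2=4\lambda_i .
\end{equation}
These are complex forms of the sum rules of \cite{HS,EHI}. Using $x_k$ in place of $\bar x_k$ shows that they also hold for the transposed matrix. Hence
\begin{equation}\label{eq:column}
\sum_ip_{ij}\frac{(\lambda_j+m+4-\lambda_i)^2}{4(\lambda_j+4)}=1\qquad\text{for every }j .
\end{equation}
It follows that $\sum_{\lambda_j>m}e^{-t\lambda_j}=\sum_iW_i$, where
\[
W_i=\sum_{j:\,\lambda_j>m}p_{ij}\frac{(\lambda_j+m+4-\lambda_i)^2}{4(\lambda_j+4)}e^{-t\lambda_j}\ge0 .
\]
The eigenvalues $0$ and $m$ contribute at least $1+2T_1$ to $Z_\Gamma$. It remains to estimate the $W_i$.

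\emph{Step 2: a convexity inequality.} Fix $i$ and put $s_j=\lambda_j-m$. Let $G$ be smooth, positive, decreasing and convex on $(0,\infty)$. We claim that
\begin{equation}\label{eq:convex}
\sum_{j:\,s_j>0}p_{ij}\,s_jG(s_j)\ge\lambda_i\,G(\lambda_i+4).
\end{equation}
Let $l$ be the tangent line to $G$ at $\lambda_i+4$. Then $s\,l(s)\le sG(s)$ for $s>0$, and $s\,l(s)\le0$ for $s\le0$. So the left side is at least $\sum_jp_{ij}s_jl(s_j)$. By \eqref{eq:sum}, $\sum_jp_{ij}s_j=\lambda_i$ and $\sum_jp_{ij}s_j^2=\lambda_i(\lambda_i+4)$. This proves \eqref{eq:convex}.

\emph{Step 3: the eigenvalue $m$.} If $\lambda_i=m$, the fraction in $W_i$ equals $(\lambda_j+4)/4$. For $1\le i\le n$, the number $p_{ij}$ vanishes unless $\lambda_j\in\{0,2n\}$. By \eqref{eq:sum}, the weights with $\lambda_j=2n$ add up to $m/n$. Hence
\[
W_1+\dots+W_n=m\,\frac{2n+4}4\,e^{-2nt}=T_2 .
\]
Summing \eqref{eq:column} over the $j$ with $\lambda_j=2n$ shows in the same way that this eigenvalue has multiplicity at least $d_2$.

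For $n<i\le2n$, apply \eqref{eq:convex} with $G(s)=\frac{s+m+4}{4s}e^{-t(s+m)}$. This gives $W_i\ge\frac m2e^{-t(2m+4)}$, so these $n$ terms contribute at least $E$.

\emph{Step 4: the eigenvalue $2n$.} If $\lambda_i=2n$, then $\lambda_j+m+4-\lambda_i=s_j+2$ and $\sum_jp_{ij}(\lambda_j+4)=3(n+1)$. Use the Cauchy--Schwarz inequality, and then \eqref{eq:convex} with $G(s)=(1+2/s)e^{-ts/2}$. We obtain
\[
W_i\ge\frac{e^{-tm}}{12(n+1)}\Big(\sum_{s_j>0}p_{ij}(s_j+2)e^{-ts_j/2}\Big)^2
\ge\frac{n^2(n+3)^2}{3(n+1)(n+2)^2}\,e^{-t(3n+3)} .
\]
There are at least $d_2$ such indices, and $(n+3)^2\ge(n+2)(n+4)$. So they contribute at least $\frac n{n+1}T_3$. This proves \eqref{eq:trace}.

By Lemma~\ref{lem:numerical}, the right side of \eqref{eq:trace} exceeds $\frac32Z_{S^m}(t)$ for a suitable $t$. Fact~\ref{fact:cly} then gives the volume bound.
\end{proof}

\subsection{Special Lagrangian cones}
A \emph{special Lagrangian cone} is a non-zero, dilation-invariant, locally integral $n$-cycle in $\C^n$, calibrated by the real part of a unit multiple of the holomorphic volume form \cite{HL}. We use the standard theory of tangent cones to minimising currents, and Allard's regularity theorem; see \cite{Si}.

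\begin{theorem}\label{thm:cone}
A special Lagrangian cone in $\C^n$, other than a plane of multiplicity one, has density greater than $\frac32$. If $n\le2$, its density is at least $2$.
\end{theorem}
\begin{proof}
We use Federer's dimension reduction. For $n=1$ the cone is a line with integer multiplicity. Let $n\ge2$ be the least dimension with a counterexample $\mathbf C$. Its density $\Theta$ is greater than $1$.

A tangent cone at a non-zero point of $\mathbf C$ has density at most $\Theta$. It splits as a line times a special Lagrangian cone in $\C^{n-1}$, so by the choice of $n$ it is a plane of multiplicity one. By Allard's theorem, $\mathbf C$ is the cone of multiplicity one over a closed minimal Legendrian submanifold $\Gamma$. If $n=2$, then $\Gamma$ is a union of great circles and $\Theta$ is an integer, a contradiction.

Let $n\ge3$. Suppose that $\Gamma$ is orthogonal to a vector $e\ne0$. Then $e$ is everywhere normal to $\mathbf C$, so $Je$ is everywhere tangent, and $\mathbf C$ is invariant under translation along $Je$. The density at the point $Je$ is then $\Theta>1$, which we have excluded. Hence $\Gamma$ spans $\C^n$ over $\R$, and Proposition~\ref{prop:volume} gives $\Theta>\frac32$.
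\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(2)]
If $\Lambda_n<2$, take $L$ from Lemma~\ref{lem:attained}. A connected minimal Lagrangian is special for some phase \cite{HL}. So a tangent cone of $L$ at infinity is a special Lagrangian cone of density $\Lambda_n$. This density exceeds $1$ because $L$ is not flat. Theorem~\ref{thm:cone} gives $n\ge3$ and $\Lambda_n>\frac32$.
\end{proof}

\section{Terminal regularity for closed flows}

Let $\Sigma$ and $M$ be closed, and let $F\colon\Sigma\times[0,T)\to M$ satisfy \eqref{eq:F} with $T<\infty$. The angle is bounded by the maximum principle. We use the following results of \cite[\S6]{CQZb}.
\begin{enumerate}
\item[(a)] There are $C,\tau_0>0$ such that $\Theta^\chi_{(q,t)}(\sigma')\le\Theta^\chi_{(q,t)}(\sigma)+C\sigma$ whenever $t\le T$ and $0<\sigma'\le\sigma\le\min\{\tau_0,t\}$. The limit $\Theta^\chi(p,T)=\lim_{\sigma\to0}\Theta^\chi_{(p,T)}(\sigma)$ exists.
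\item[(b)] The part of $\Theta^\chi_{(p,T)}(\sigma)$ coming from outside $\{|w_p|<R\sqrt\sigma,\ |z_p|<R^2\sigma\}$ tends to $0$ as $R\to\infty$, uniformly for small $\sigma$.
\item[(c)] Given $\epsilon>0$, for all sufficiently small $\sigma$ we have
\[
\limsup_{(q,t)\to(p,T),\ t\le T}\Theta^\chi_{(q,t)}(\sigma)\le(1+\epsilon)\Theta^\chi_{(p,T)}(\sigma)+\epsilon .
\]
This is \cite[Lemma~6.1]{CQZb}, with the continuity of the auxiliary density noted before it.
\item[(d)] If $\Theta^\chi(p,T)\le1$, then $p$ has a neighbourhood $V$ in which, for $t$ close to $T$, the flow is either empty or a single embedded sheet, covered once and smooth up to time $T$. This is a case of \cite[Theorem~6.2]{CQZb}.
\end{enumerate}

\begin{theorem}\label{thm:D}
If $\Theta^\chi(p,T)<\Lambda_n$, then $\Theta^\chi(p,T)\le1$, and the alternative in \textup{(d)} holds. In particular $\Theta^\chi(p,T)\ge\Lambda_n$ whenever $|B|$ is unbounded in every neighbourhood of $(p,T)$.
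\end{theorem}
\begin{proof}
Choose $\Lambda\ge1$ with $\Theta^\chi(p,T)<\Lambda<\Lambda_n$. Apply (c) at one small scale $\sigma_*$, and then (a). This gives $\Theta^\chi_{(q,t)}(\sigma)\le\Lambda$ for all $\sigma\le\sigma_*$ and all $(q,t)$ near $(p,T)$ with $t\le T$. By \eqref{eq:flat} and Theorem~\ref{thm:B}, with a small fixed radius, $|B|$ is bounded near $(p,T)$.

Rescale about $(p,T)$ by factors $\lambda_i\to\infty$ and stop the rescaled flows at time $-1$. Lemma~\ref{lem:sheet} applies to them. If no subsequence has a bounded sequence of parameter points, then $\Theta^\chi(p,T)=0$ by (b). Otherwise, along a subsequence, the part of the flow in any bounded region lies on a single sheet which converges to a plane. A plane has density at most $1$ at every centre, so (b) gives $\Theta^\chi(p,T)\le1$.
\end{proof}

\appendix
\section{A numerical inequality for the heat trace}

\begin{lemma}\label{lem:numerical}
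Let $n\ge3$, and define $t$ by $e^{-(n-1)t}=\frac3{2n}$. With the notation of \eqref{eq:Tk} and \eqref{eq:trace},
\[
1+2T_1+T_2+E+\frac n{n+1}T_3>\frac32\sum_{k\ge0}T_k .
\]
\end{lemma}
\begin{proof}
Put $y=e^{-2t}$. Then $y\le n/(n+3)$. Indeed, this is equivalent to $(1+3/n)^{n-1}\le4n^2/9$. That inequality is checked directly for $3\le n\le6$, and for $n\ge7$ it follows from $e^3<196/9$. We have
\[
T_1=\frac32,\qquad T_2=\frac{9(n-1)(n+2)}{8n^2}\,y,\qquad E=\frac{9(n-1)}{8n}\,y^2,\qquad T_3=\frac{n+4}{2n}\,yE,
\]
and
\[
\frac{T_{k+1}}{T_k}=\frac3{2(k+1)}\,\frac{(n+2k)(n+k-2)}{n(n+2k-2)}\,y^k
\le\frac3{2(k+1)}\Big(1+\frac kn\Big)y^k\le\frac3{2(k+1)} .
\]
Hence $\sum_{k\ge4}T_k\le\frac{10}7T_4$. The bound on $y$, the exact ratio for $k=3$ and $n(n+6)\le(n+3)^2$ give
\[
T_3\le\frac{n+4}{2(n+3)}E,\qquad T_4\le\frac{3n(n+1)}{16(n+3)^2}E .
\]
Twice the difference of the two sides in the lemma is therefore
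\[
\frac12-T_2+2E-\frac{n+3}{n+1}T_3-3\sum_{k\ge4}T_k\ \ge\
\Psi:=\frac12-\frac{9(n-1)}{8n}\Big[\Big(1+\frac2n\Big)y-\frac{4-\beta}2\,y^2\Big],
\]
where
\[
\beta=\frac{n+4}{n+1}+\frac{45\,n(n+1)}{28\,(n+3)^2}.
\]

For $3\le n\le6$ we have $\beta<\frac73$, so the bracket is at most $(1+\frac2n)y-\frac56y^2$. This function increases on $[0,n/(n+3)]$. Evaluating it at the right end gives
\[
\Psi\ge\tfrac1{32},\ \tfrac5{784},\ \tfrac7{1280},\ \tfrac1{72}\qquad\text{for }n=3,4,5,6\text{ respectively}.
\]

For $n\ge7$ we have $(5n+9)/(n+3)^2\ge3/n$, and so
\[
4-\beta=\frac{39}{28}-\frac3{n+1}+\frac{45(5n+9)}{28(n+3)^2}\ge\frac{39}{28}+\frac{51}{28n}>\frac98\Big(1+\frac3n\Big).
\]
The bracket is at most $(1+\frac2n)^2/(2(4-\beta))$, and $(1-\frac1n)(1+\frac2n)^2<1+\frac3n$. Thus $\Psi>0$ in this case too.
\end{proof}

\end{document}
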